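\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\varepsilon}
\newcommand{\be}{\mathbf e}
\newcommand{\bt}{\mathbf t}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\avg}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{Spectral Statistics of Erd\H{o}s--R\'enyi Graphs:\\
Universality by Direct Comparison}
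\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erd\H{o}s, Knowles, Yau and Yin proved that the adjacency matrix of the
Erd\H{o}s--R\'enyi graph with $pN\ge N^{2/3+\e}$ has the local eigenvalue
statistics of the Gaussian orthogonal ensemble, in the bulk and at the edge.
We derive both results from the entrywise local semicircle law by
interpolating directly to the Gaussian ensemble, with only two moments
matched. The main observation is that, in the bulk, the terms produced by the
interpolation reduce to derivatives in the energy. No Dyson Brownian motion
and no characterization of the limiting point process is needed. The bulk
argument works for all $pN\ge N^{\e}$.
\end{abstract}

\section{Introduction}

In the Erd\H{o}s--R\'enyi graph on $N$ vertices, each edge is present with
probability $p$, independently of the others. The suitably rescaled adjacency
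matrix has one large eigenvalue, and its other eigenvalues fill the interval
$[-2,2]$. For $pN\ge N^{2/3+\e}$, Erd\H{o}s, Knowles, Yau and Yin
\cite{EKYY2} showed that these eigenvalues behave locally like those of the
Gaussian orthogonal ensemble (GOE). In the bulk, the correlation functions
agree after an average over a short energy window. At the edge, the second
largest eigenvalue is distributed like the largest eigenvalue of the GOE. This
paper gives a short proof of both statements.

There are two established routes to bulk universality for real symmetric
matrices with independent entries, and both start from a local semicircle law.
In the first, one proves that the Dyson Brownian motion reaches local
equilibrium quickly \cite{ESY}, and then removes the Gaussian component that
it has added. This is the route of \cite{EKYY2}. Huang, Landon and Yau
\cite{HLY} shortened it, and reached $pN\ge N^\e$, by invoking the relaxation
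theorem of \cite{LY}. The second route is due to Bourgade and Huang \cite{BH},
who proved that the microscopic loop equations characterize the limiting point
processes; see \cite{GHW,HHW2} for applications. Checking the loop equations
is short, but the characterization requires a classification of the solutions
of a deformed Calogero--Moser--Sutherland system. On either route, a
substantial theorem lies between the local law and universality.

Our proof does without such a theorem. We deform the entries of the matrix
into Gaussian ones and differentiate, in the manner of Lindeberg \cite{C}. In
the bulk this method is usually limited to ensembles with four nearly matching
moments \cite{TV,EYY1}, because the fourth order terms are not small. We show
that they become small when integrated over the energy. In fact, the
expectation of \emph{every} derivative of a local observable in the matrix
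entries has an energy integral of order $N^{-1}$, up to a factor $N^\e$. This
is Proposition~\ref{prop:key}. Its proof is an induction on the order of the
derivative, based on a single integration by parts identity. Three further
applications of that identity remove the mean of the entries. To our knowledge
this argument is new.

The identity is a form of the loop equations, so that \cite{BH} is the closest
earlier work. The difference is that we never solve these equations; we only
use them to lower the order of a derivative. This reduction was suggested by
the quadratic saddle point equation of the supersymmetric method, applied
nonrigorously to sparse matrices in \cite{MF}. Our other tools are variants of
known ones, and we prove them in the form we need. Cumulant expansions and
Gaussian interpolation were brought to random matrices in \cite{KKP,LP}, and
used at the edge of sparse matrices in \cite{LS}. The gain from an index that
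occurs an odd number of times appears in \cite{EYY2,EKYY2}. It was iterated in
\cite{SX}, and it underlies the isotropic laws of \cite{BEKYY,HHW}. At the
edge we compare smoothed counting functions, as in \cite{EYY2}, and we treat
the mean through the perturbation determinant, as in \cite{KY}.

The only random matrix results that we quote are collected in
Theorem~\ref{thm:input}: the entrywise local law for centred matrices, and a
rough bound on the largest eigenvalue of the GOE. Both are also inputs of
\cite{EKYY2}, and nothing proved in \cite{EKYY2} is used. We do not discuss
the application to heavy-tailed Wigner matrices given there. Nor do we recover
all later refinements, such as the shortest energy windows of \cite{HLY}, the
fixed energy statements of \cite{BH}, or the edge results of \cite{LS} for
sparser graphs.

\section{Definitions and results}

We work with the class of matrices introduced in \cite{EKYY1,EKYY2}. The
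letters $C$ and $c$ stand for positive constants that do not depend on $N$.

\begin{definition}[$H$]\label{def:H}
The real symmetric $N\times N$ matrix $H=(h_{ij})$ has independent upper
triangular entries, with
\begin{equation}\label{moments}
\E h_{ij}=0,\qquad \E h_{ij}^2=\frac1N,\qquad
\E|h_{ij}|^k\le\frac{C^k}{Nq^{k-2}}
\quad\text{for }3\le k\le(\log N)^{10\log\log N}.
\end{equation}
Here $N^\phi\le q\le CN^{1/2}$ for a fixed $\phi\in(0,1/2]$.
\end{definition}

\begin{definition}[$A$]\label{def:A}
Let $\be:=N^{-1/2}(1,\dots,1)^T$. We set $A:=H+f\be\be^T$, where $H$ is as in
Definition~\ref{def:H} and $f\in[0,N^C]$ is deterministic.
\end{definition}

The rescaled adjacency matrix corresponds to $q=\sqrt{pN}$ and
$f=q/\sqrt{1-p}$. Let $\mu_1\le\dots\le\mu_N$ be the eigenvalues of $A$, and
let $p_N^{(n)}$ be the $n$-point marginal of the symmetrized law of
$(\mu_1,\dots,\mu_{N-1})$. It is read as a measure if there is no density. Let
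$V$ be a GOE matrix, with $\E v_{ij}^2=(1+\delta_{ij})/N$ and eigenvalues
$\lambda_1^V\le\dots\le\lambda_N^V$, and let $p^{(n)}_{\mathrm{GOE},N}$ be the
$n$-point marginal of their symmetrized law. Finally,
$\varrho_{sc}(E):=\frac1{2\pi}\sqrt{[4-E^2]_+}$.

\begin{theorem}[Bulk universality]\label{thm:bulk}
Let $A$ be as in Definition~\ref{def:A}. Fix $E\in(-2,2)$ and $\e>0$, and let
$N^{\e-2\phi}\le b_N\le(2-|E|)/2$. Then for every $n$ and every continuous,
compactly supported $O:\R^n\to\R$,
\begin{multline*}
\lim_{N\to\infty}\int_{E-b_N}^{E+b_N}\frac{\dd E'}{2b_N}
\int\dd\alpha_1\cdots\dd\alpha_n\,
\frac{O(\alpha_1,\dots,\alpha_n)}{\varrho_{sc}(E)^n}\\
\times\bigl(p_N^{(n)}-p_{\mathrm{GOE},N}^{(n)}\bigr)
\Bigl(E'+\frac{\alpha_1}{N\varrho_{sc}(E)},\dots,
E'+\frac{\alpha_n}{N\varrho_{sc}(E)}\Bigr)=0.
\end{multline*}
\end{theorem}

\begin{theorem}[Edge universality]\label{thm:edge}
Let $A$ be as in Definition~\ref{def:A}, with $\phi>1/3$ and $f\ge1+\e_0$ for
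a fixed $\e_0>0$. There are $\delta>0$ and $N_0$ such that, for all $N\ge N_0$
and $s\in\R$,
\begin{multline*}
\P\bigl(N^{2/3}(\lambda_N^V-2)\le s-N^{-\delta}\bigr)-N^{-\delta}
\le\P\bigl(N^{2/3}(\mu_{N-1}-2)\le s\bigr)\\
\le\P\bigl(N^{2/3}(\lambda_N^V-2)\le s+N^{-\delta}\bigr)+N^{-\delta}.
\end{multline*}
The same holds with $\lambda_1^V+2$ and $\mu_1+2$ in place of $\lambda_N^V-2$
and $\mu_{N-1}-2$.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:edge} is Theorem 2.7 of \cite{EKYY2}. Theorem~\ref{thm:bulk}
contains Theorem 2.5 of \cite{EKYY2}, which assumes
$1+\e_0\le f\le CN^{1/2}$ and $b_N\ge N^{\e-\beta}$ with $0<\beta<6\phi-2$.
Indeed, $6\phi-2\le2\phi$.
\end{remark}

Condition \eqref{moments} persists when $q$ is decreased, and both theorems
leave room to decrease $\phi$ slightly. We therefore assume from now on that
\[
q=N^\phi,\qquad 0<\phi<1/2.
\]

We end this section with an outline that explains the conditions on $b_N$ and
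$\phi$. For a function $\Phi$ of the eigenvalues, interpolation writes
$\E\Phi(H)-\E\Phi(V)$ as a combination of expected derivatives of $\Phi$. The
third order terms are negligible by parity, and the others have total weight
$Nq^{-2}$. In the bulk, each expected derivative has an average of order
$(Nb_N)^{-1}$ over the energy window, so we need $b_N\gg q^{-2}$. At the edge,
each derivative is of order $N^{-1/3}$, so we need $q\gg N^{1/3}$.

\section{The local semicircle law and Gaussian interpolation}

We write $\xi\prec\zeta$, or $\xi=O_\prec(\zeta)$, if for all $\e,D>0$ we have
$\P(|\xi|>N^\e\zeta)\le N^{-D}$ for large $N$. This includes deterministic
$\xi$. Such bounds are always uniform in indices, deterministic unit vectors,
spectral and interpolation parameters, and $f$. Orders of derivatives and
degrees of polynomials are fixed.

For a real symmetric matrix $M$ and $z=E+\ii\eta$ with $\eta>0$, put
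\[
G:=(M-z)^{-1},\qquad m:=\frac1N\tr G,\qquad
m_{sc}:=\int\frac{\varrho_{sc}(x)}{x-z}\,\dd x.
\]
For $\bu,\bv\in\R^N$ let $G_{\bu\bv}:=\bu^TG\bv$, and let $\partial_{\bu\bv}$
be the derivative in $M$ in the direction
$\Delta_{\bu\bv}:=\bu\bv^T+\bv\bu^T$. Thus
\begin{equation}\label{dG}
\partial_{\bu\bv}G_{\bx\by}=-G_{\bx\bu}G_{\bv\by}-G_{\bx\bv}G_{\bu\by}.
\end{equation}
In subscripts, $i$ stands for the basis vector $\be_i$. The derivative with
respect to the entry $(a,b)$ is then $\partial_{ab}/(1+\delta_{ab})$. A
\emph{monomial} of degree $d$ is a product
$P=\partial_{a_1b_1}\cdots\partial_{a_db_d}$.

Let $W=(w_{ij})$ be symmetric and $W'$ diagonal. Their upper triangular and
diagonal entries, respectively, are centred Gaussians of variance $1/N$,
independent of each other and of $H$. For a symmetric array
$\bt=(t_{ij})$ with entries in $[0,1]$, and for $s\in[0,1]$, define
\[
(H_\bt)_{ij}:=t_{ij}h_{ij}+(1-t_{ij}^2)^{1/2}w_{ij},\qquad W_s:=W+sW'.
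\]
The first family joins $H$ to $W$, and the second joins $W$ to the GOE matrix
$W_1$. We call all of these \emph{interpolating matrices}, and write
$X=(x_{ij})$ for any one of them.

\begin{theorem}[Local semicircle law \cite{EKYY1,EYY2}]\label{thm:input}
Fix $\tau>0$. For $M=X$, $|E|\le3$ and $N^{-1+\tau}\le\eta\le1$,
\begin{equation}\label{law}
G_{ij}-\delta_{ij}m_{sc}\prec
\frac1q+\sqrt{\frac{\im m_{sc}}{N\eta}}+\frac1{N\eta}.
\end{equation}
Moreover, $\lambda_N^V-2\prec N^{-2/3}$.
\end{theorem}

For $H_\bt$ this is \cite[Theorem 2.8]{EKYY1}. That theorem applies because
$\E|w_{ij}|^k\le(k/N)^{k/2}\le kN^{-1}q^{2-k}$ for $2\le k\le N/q^2$, so that
$H_\bt$ satisfies \eqref{moments} uniformly in $\bt$. For $W_s$ it is
\cite[Theorem 2.1]{EYY2}, applied to the generalized Wigner matrix
$(1+s^2/N)^{-1/2}W_s$; the rescaling changes $m_{sc}$ by $O(1/(N\eta))$. The
bound on $\lambda_N^V$ is contained in \cite[Theorem 2.2]{EYY2}.

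\begin{definition}[Tame functions]\label{def:tame}
A family of smooth functions $\Phi(M)$ is \emph{tame} if, for every $d\ge0$
and uniformly in the monomials $P$ of degree $d$,
\[
\sup_M|P\Phi(M)|\le N^{C_d},\qquad
\max_{a,b}\sup_{|y|\le q^{-1/2}}|P\Phi(X+y\Delta_{ab})|\prec1.
\]
\end{definition}

A tame function satisfies $\E\Phi(X)\prec1$. Tameness is preserved by
products, complex conjugation and the derivatives $\partial_{ab}$. It is also
preserved by \emph{averages}, by which we mean linear combinations of at most
$N^C$ terms whose coefficients have bounded $\ell^1$-norm.

\begin{lemma}\label{lem:tame}
Let $\eta\ge1/N$ and let $\bu,\bv$ be unit vectors. Suppose that
$G_{\bx\by}(X)\prec1$ for $\bx,\by\in\{\bu,\bv,\be_1,\dots,\be_N\}$. Then
$G_{\bu\bv}$ is tame, and the perturbations in Definition~\ref{def:tame}
change it by $O_\prec(q^{-1/2})$. In particular, $G_{ij}$ is tame for
$|E|\le3$ and $1/N\le\eta\le1$.
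\end{lemma}

\begin{proof}
Let $\Gamma$ and $\Gamma'$ be the largest of these $|G_{\bx\by}|$ at $X$ and
at $X+y\Delta_{ab}$. By the resolvent identity each entry changes by at most
$2|y|\Gamma\Gamma'$, so that $\Gamma'\le2\Gamma$ whenever $4|y|\Gamma\le1$.
Together with \eqref{dG} and $\|G\|\le N$, this proves the first statement.

Next, $|\partial_\eta G_{\bv\bv}|\le\eta^{-1}\im G_{\bv\bv}$ implies, for
$\eta\le\eta'$,
\begin{equation}\label{mono}
|G_{\bv\bv}(E+\ii\eta)|\le\frac{\eta'}{\eta}|G_{\bv\bv}(E+\ii\eta')|,\qquad
\im G_{\bv\bv}(E+\ii\eta)\ge\frac{\eta}{\eta'}\im G_{\bv\bv}(E+\ii\eta').
\end{equation}
Take $\bv=\be_i\pm\be_j$ and use \eqref{law} with arbitrarily small $\tau$.
By polarization, $G_{ij}(X)\prec1$ down to $\eta=1/N$.
\end{proof}

Let $\mathcal C_\ell(h)$ denote the $\ell$-th cumulant of $h$. The moment
bounds give
\begin{equation}\label{cum}
x_{ab}\prec q^{-1},\qquad
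|\mathcal C_\ell(x_{ab})|\le C_\ell N^{-1}q^{2-\ell}\quad(\ell\ge2).
\end{equation}

\begin{lemma}[Cumulant expansion]\label{lem:cum}
For every $D>0$ there is an $L=L(D,\phi)$ such that, for tame $\Phi$,
\begin{align}
\E x_{ab}\Phi(X)&=\sum_{\ell=1}^{L}
\frac{\mathcal C_{\ell+1}(x_{ab})}{\ell!\,(1+\delta_{ab})^\ell}\,
\E\partial_{ab}^\ell\Phi(X)+O(N^{-D}),\label{ibp}\\
\frac{\partial}{\partial t_{ab}}\E\Phi(H_\bt)&=\sum_{\ell=3}^{L+1}
c^{(\ell)}_{ab}\,\E\partial_{ab}^\ell\Phi(H_\bt)+O(N^{-D})
\qquad(t_{ab}<1),\label{dt}\\
\frac{\dd}{\dd s}\E\Phi(W_s)&=\frac{s}{4N}\sum_a
\E\partial_{aa}^2\Phi(W_s).\label{ds}
\end{align}
The coefficients $c_{ab}^{(\ell)}$ do not depend on $\Phi$, and
$|c_{ab}^{(\ell)}|\le C_\ell N^{-1}q^{2-\ell}$.
\end{lemma}

\begin{proof}
For a centred variable $h$ and a polynomial $\varphi$ of degree at most $L$,
the recursion between moments and cumulants says that
$\E h\varphi(h)=\sum_{\ell=1}^L\mathcal C_{\ell+1}(h)\,
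\E\varphi^{(\ell)}(h)/\ell!$. For smooth $\varphi$ we subtract the Taylor
polynomial at $0$, and obtain the same formula with an error of at most
\[
C_L\sum_{\ell=0}^{L+1}\E|h|^\ell\;
\E\Bigl[|h|^{L+2-\ell}\sup_{|y|\le|h|}|\varphi^{(L+1)}(y)|\Bigr].
\]
Apply this to $h=x_{ab}$, conditionally on the other entries. By \eqref{cum}
and tameness, the expected error is $O_\prec(q^{-L-2})$. This proves
\eqref{ibp}.

With $t=t_{ab}$ and $\partial=\partial_{ab}/(1+\delta_{ab})$, Gaussian
integration by parts shows that the left side of \eqref{dt} is
\[
\E h_{ab}\partial\Phi-t(1-t^2)^{-1/2}\,\E w_{ab}\partial\Phi
=\E h_{ab}\partial\Phi-\frac tN\E\partial^2\Phi.
\]
Expand the first term in $h=h_{ab}$ as above. The contribution of the second
cumulant cancels the last term, and \eqref{dt} follows. Finally, \eqref{ds} is
Gaussian integration by parts in $W'$.
\end{proof}

\section{Parity and the comparison formula}

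Let $S_c:=1-2\be_c\be_c^T$ be the reflection of the $c$-th coordinate, and let
$0\le\delta\le1$. We say that a tame function $\Phi$ has \emph{odd set}
$I\subset\{1,\dots,N\}$ \emph{up to} $\delta$ if, for every $c$,
\[
\Phi(S_cMS_c)=(-1)^{\mathbf 1(c\in I)}\Phi(M)+\delta\,\Phi_c(M),
\]
where the family $(\Phi_c)$ is tame. When $\delta=0$ we just say that $\Phi$
has odd set $I$. For example, $G_{ij}$ has odd set $\{i\}\triangle\{j\}$,
where $\triangle$ is the symmetric difference. The odd set of a product is the
symmetric difference of the odd sets of its factors. By the chain rule,
$\partial_{ab}\Phi$ has odd set $I\triangle\{a\}\triangle\{b\}$ up to
$\delta$.

\begin{lemma}[Parity]\label{lem:parity}
Fix $r\ge0$. If $\Phi$ has an odd set of size $r$ up to $\delta$, then
$\E\Phi(X)\prec(Nq)^{-r/2}+\delta$.
\end{lemma}

\begin{proof}
We prove by induction on $k$, for all $r$ and all such families at once, that
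\[
\E\Phi(X)\prec B(r,k):=(Nq)^{-r/2}+\delta+q^{-k}.
\]
This is trivial if $k=0$ or $r=0$. Otherwise pick $a$ in the odd set $I$. If
the entries $x_{ab}$, $b\ne a$, are Gaussian, then $S_aXS_a$ has the law of
$X$, and so $2\E\Phi(X)=\delta\,\E\Phi_a(X)\prec\delta$. This covers $X=W_s$.

If $X=H_\bt$, we reach that situation by lowering $t_{ab}$ to $0$ for each
$b\ne a$, and we estimate the change by \eqref{dt}. The odd set of
$\partial_{ab}^\ell\Phi$ has size $r$, unless $b\in I$ and $\ell$ is odd, in
which case it has size $r-2$. There are only $r-1$ indices $b\ne a$ in $I$.
The induction hypothesis therefore gives
\[
\E\Phi(X)\prec\delta+\frac1qB(r,k-1)+\frac{r-1}{Nq}B(r-2,k-1)+q^{-k}
\le CB(r,k).
\]
The lemma follows by taking $k$ large.
\end{proof}

The following formula is the starting point both in the bulk and at the edge.

\begin{proposition}[Comparison formula]\label{prop:comp}
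There is a signed measure $\nu$ of total variation at most $CNq^{-2}$, on pairs
consisting of (the parameters of) an interpolating matrix $X$ and a monomial
$P$ of bounded positive degree, with the following property. For every tame
$\Phi$ that depends only on the eigenvalues,
\begin{equation}\label{comp}
\E\Phi(H)-\E\Phi(V)=\int\E P\Phi(X)\,\nu(\dd X,\dd P)+O_\prec(q^{-2}).
\end{equation}
\end{proposition}

\begin{proof}
Lower all $t_{ab}$ from $1$ to $0$, then raise $s$ from $0$ to $1$. Integrate
\eqref{dt}, with $D=3$, and \eqref{ds} along this path. For $a\ne b$ the
function $\partial_{ab}^3\Phi$ has odd set $\{a,b\}$. By
Lemma~\ref{lem:parity}, these terms contribute
$O_\prec(N^2(Nq)^{-2})=O_\prec(q^{-2})$. The other terms define $\nu$. Those
with $a\ne b$ and $\ell\ge4$ have total weight $O(Nq^{-2})$, and those with
$a=b$ have total weight $O(1)$.
\end{proof}

The rest of this section is needed only to treat the mean $f\be\be^T$.

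\begin{lemma}[Weak isotropic law]\label{lem:iso}
For every $\tau>0$ there is a $c>0$ such that
$G_{\bu\bv}(X)-(\bu\cdot\bv)\,m_{sc}\prec N^{-c}$ for unit vectors $\bu,\bv$,
$|E|\le3$ and $N^{-1+\tau}\le\eta\le1$.
\end{lemma}

\begin{proof}
The right side of \eqref{law} is $O(N^{-\gamma})$, where
$\gamma:=\min\{\phi,\tau/2\}$. By polarization it is therefore enough to bound
$Z:=\sum_{i\ne j}v_iv_jG_{ij}$. Expand $\E|Z|^{2k}$ and group the terms by the
partition that records which of the $4k$ indices coincide. Suppose that the
partition has $r$ blocks of odd size. Since $\sum_i|v_i|\le N^{1/2}$ and
$\sum_i|v_i|^\ell\le1$ for $\ell\ge2$, the coefficients have $\ell^1$-norm at
most $N^{r/2}$. The expected product of Green function entries is
$O_\prec(N^{-2k\gamma})$ by \eqref{law}, and $O_\prec((Nq)^{-r/2})$ by
Lemma~\ref{lem:parity}. Using the first bound if $r\le2k\gamma$ and the second
otherwise, we find $\E|Z|^{2k}\prec q^{-k\gamma}$. As $k$ is arbitrary,
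Markov's inequality gives $Z\prec q^{-\gamma/2}$.
\end{proof}

Set $\mathcal U:=\{\be,\be_1,\dots,\be_N\}$ and
$\widetilde G(M):=G(M+f\be\be^T)$. The resolvent identity gives
\begin{equation}\label{rankone}
\widetilde G=G-\omega_\be\,G\be\be^TG,\qquad\text{where}\quad
\omega_\bv:=\frac{f}{1+fG_{\bv\bv}},\qquad
|\omega_\bv|\le\frac1{\im G_{\bv\bv}}.
\end{equation}

\begin{lemma}\label{lem:mean}
Fix $\kappa>0$, and let $|E|\le2-\kappa$, $\eta=1/N$ and $0\le f\le N^C$. Any
product of a fixed number of entries $\widetilde G_{\bu\bv}$, with
$\bu,\bv\in\mathcal U$, and of their conjugates is tame. Up to $N^{-1/2}$, its
odd set consists of those $i$ for which $\be_i$ occurs an odd number of times
as a subscript.
\end{lemma}

\begin{proof}
Combine Lemma~\ref{lem:iso}, for arbitrarily small $\tau$, with \eqref{mono}.
Since $\im m_{sc}\ge c$ in the bulk, we get $G_{\bu\bv}(X)\prec1$ and
$1/\im G_{\bv\bv}(X)\prec1$ for all unit vectors. By Lemma~\ref{lem:tame},
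$G_{\bu\bv}$ is tame and the second bound survives the perturbations in
Definition~\ref{def:tame}. Moreover,
\[
\partial_{ab}\omega_\bv=-\omega_\bv^2\,\partial_{ab}G_{\bv\bv},\qquad
|\omega_\bv|=|f-f^2G_{\bv\bv}(M+f\bv\bv^T)|\le f+f^2N.
\]
Hence $\omega_\bv$ is tame, and so is
$\widetilde G_{\bu\bv}=G_{\bu\bv}-\omega_\be G_{\bu\be}G_{\be\bv}$.

On the right side of the last formula, replacing $M$ by $S_cMS_c$ amounts to
applying $S_c$ to every subscript. We have
\[
S_c\be_i=(-1)^{\delta_{ic}}\be_i,\qquad
\be':=S_c\be=\be-2N^{-1/2}\be_c,\qquad
\omega_{\be'}-\omega_\be=\omega_\be\omega_{\be'}(G_{\be\be}-G_{\be'\be'}).
\]
Thus replacing $\be'$ by $\be$ costs $N^{-1/2}$ times a tame function. This
identifies the odd set of a single entry, and hence that of a product.
\end{proof}

\section{Derivatives of local observables}\label{sec:key}

This section contains the main argument. Fix $\kappa>0$, and let
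$|E|\le2-\kappa$ and $z=E+\ii/N$. A \emph{local observable} $F=F_E(M)$ is a
fixed polynomial in the quantities
\begin{equation}\label{traces}
N^{-r}\tr G^r=\sum_\alpha\bigl(N(\lambda_\alpha-E)-\ii\bigr)^{-r},
\qquad r\ge1,
\end{equation}
and their conjugates, where $\lambda_\alpha$ are the eigenvalues of $M$. For a
polynomial $P$ in the commuting operators $\partial_{\bu\bv}$,
$\bu,\bv\in\mathcal U$, we put
\[
\avg{P}:=\E\,(PF_E)(X+f\be\be^T),
\]
which we regard as a function of $E$. Since $F_E(M)$ depends only on $M-E$,
\begin{equation}\label{transl}
\frac1N\sum_c\avg{\partial_{cc}P}=-\frac2N\,\partial_E\avg{P}.
\end{equation}

Let $P$ be a product of operators $\partial_{\bu\bv}$. Writing out the traces
and using \eqref{dG}, we see that $(PF)(M+f\be\be^T)$ is an average of
products as in Lemma~\ref{lem:mean}. Their subscripts are those of $P$,
together with summation indices that occur in pairs. This function is
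therefore tame, and $\avg{P}\prec1$. Lemma~\ref{lem:parity} gives in addition
\begin{equation}\label{odd}
\avg{P}\prec N^{-1/2}\qquad
\text{if some $\be_i$ occurs an odd number of times in $P$.}
\end{equation}

\subsection{The basic identity}

Define
\[
Y_{\bu\bv}:=\frac1N\sum_k\partial_{\bu k}\partial_{k\bv}-E\,\partial_{\bu\bv},
\qquad
T_{\bu\bv}\partial_{\bx\by}:=(\bu\cdot\bx)\,\partial_{\bv\by}
+(\bu\cdot\by)\,\partial_{\bx\bv},
\]
and extend $T_{\bu\bv}$ to products by the Leibniz rule, with
$T_{\bu\bv}1=0$. For a monomial $P$, this means that $T_{ij}P$ is the sum over
all ways of replacing one occurrence of the index $i$ by $j$. Note that
$Y_{\bu\bv}=Y_{\bv\bu}$.

\begin{lemma}\label{lem:identity}
There is an $L=L(\phi)$ such that, for $\bu,\bv\in\mathcal U$ and any product
$P$ of operators $\partial_{\bx\by}$ with $\bx,\by\in\mathcal U$,
\begin{multline}\label{identity}
\avg{Y_{\bu\bv}P}+\avg{T_{\bu\bv}P}+f(\bu\cdot\be)\avg{\partial_{\be\bv}P}\\
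=-\sum_{i\ne k}\sum_{\ell=2}^Lu_i\frac{\mathcal C_{\ell+1}(x_{ik})}{\ell!}
\avg{\partial_{ik}^\ell\partial_{k\bv}P}
+O_\prec\Bigl(\frac{\|\bu\|_1}{N}\Bigr).
\end{multline}
\end{lemma}

\begin{proof}
We have $\partial_{k\bv}\tr G^r=-2r(G^{r+1})_{k\bv}$ and $(M-E)G=1+\ii G/N$.
Hence
\[
\sum_k\bigl((M-E)\bu\bigr)_k\,\partial_{k\bv}\bigl(N^{-r}\tr G^r\bigr)
=-\frac{2r}{N}\Bigl(N^{1-r}(G^r)_{\bu\bv}+\ii N^{-r}(G^{r+1})_{\bu\bv}\Bigr).
\]
By the chain rule, $\sum_k((M-E)\bu)_k\,\partial_{k\bv}F=R/N$, where $R$ is an
average of products of entries of $G$ and $\overline G$. The factor $1/N$
expresses that $F$ feels only the eigenvalues near $E$. We apply $P$ to both
sides. Since $(M-E)\bu$ is affine in $M$, with derivative
$\partial_{\bx\by}(M\bu)=(\bu\cdot\bx)\by+(\bu\cdot\by)\bx$, the result is
\[
\sum_k\bigl((M-E)\bu\bigr)_k\,\partial_{k\bv}PF+(T_{\bu\bv}P)F=\frac1NPR.
\]
Setting $M=X+f\be\be^T$ and taking expectations, we get
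\[
\sum_{i,k}u_i\,\E\bigl[x_{ik}\,\partial_{k\bv}PF\bigr]
+f(\bu\cdot\be)\avg{\partial_{\be\bv}P}-E\avg{\partial_{\bu\bv}P}
+\avg{T_{\bu\bv}P}=O_\prec(N^{-1}).
\]
Expand the first sum by \eqref{ibp} with $D=2$. The terms $i=k$ contribute
$O_\prec(\|\bu\|_1/N)$. Up to an error of the same size, the terms with
$i\ne k$ and $\ell=1$ add up to
$N^{-1}\sum_k\avg{\partial_{\bu k}\partial_{k\bv}P}$. The remaining terms are
those on the right side of \eqref{identity}.
\end{proof}

\subsection{Lowering the degree}

For a function $g$ of the energy, let $\|g\|:=\sup_J|\int_Jg\,\dd E|$, where
$J$ runs over the subintervals of $[-2+\kappa,2-\kappa]$. Then
\begin{equation}\label{norm}
\|g\|\le4\sup|g|,\qquad\|\partial_Eg\|\le2\sup|g|,\qquad
\|wg\|\le3\sup|w|\,\|g\|,
\end{equation}
the last bound holding for smooth monotone $w$, by integration by parts.

\begin{proposition}\label{prop:key}
Let $f=0$. For monomials $P$ of any fixed positive degree,
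$\|\avg{P}\|\prec N^{-1}$.
\end{proposition}

\begin{proof}
Let $\Lambda_d$ be the maximum of $\|\avg{P}\|$ over all monomials with
$1\le\deg P\le d$, and set $\Lambda_0:=0$. Fix $d\ge1$, and write
$g\approx g'$ if
\[
\|g-g'\|\le C_d\,q^{-1}\Lambda_{d+L+1}+O_\prec(N^{-1}).
\]
By \eqref{identity} and \eqref{cum}, every monomial $Q$ with
$0\le\deg Q\le d$ satisfies
\begin{equation}\label{rule1}
\frac1N\sum_c\avg{\partial_{ic}\partial_{cj}Q}
\approx E\avg{\partial_{ij}Q}-\avg{T_{ij}Q}.
\end{equation}
Exchanging $i$ and $j$ affects only the last term, so that also
\begin{equation}\label{rule2}
\avg{T_{ij}Q}\approx\avg{T_{ji}Q}.
\end{equation}

Now let $P=\partial_{ab}Q$ have degree $d$, and let $c$ be an index that does
not occur in $P$. Then $P=T_{ca}(\partial_{cb}Q)$, and \eqref{rule2} gives
\[
\avg{P}\approx\avg{T_{ac}(\partial_{cb}Q)}
=\delta_{ab}\avg{\partial_{cc}Q}
+\sum_{(j,Q')}\avg{\partial_{bc}\partial_{cj}Q'}.
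\]
The sum has one term for each occurrence of $a$ in $Q$, obtained by writing
$Q=\partial_{aj}Q'$. The pairs $(j,Q')$ do not depend on $c$. We average over
$c$, restoring the at most $2d$ excluded values at a cost $O_\prec(N^{-1})$.
By \eqref{transl} and \eqref{rule1},
\begin{equation}\label{lower}
\avg{P}\approx-\frac{2\delta_{ab}}N\,\partial_E\avg{Q}
+\sum_{(j,Q')}\Bigl(E\avg{\partial_{bj}Q'}-\avg{T_{bj}Q'}\Bigr).
\end{equation}
By \eqref{norm}, the first term has norm $O_\prec(N^{-1})$. Every monomial in
the sum has degree at most $d-1$, and none has degree zero, because
$T_{bj}1=0$. Using \eqref{norm} again for the factor $E$, we conclude that
\[
\Lambda_d\le C_d\Lambda_{d-1}+C_d\,q^{-1}\Lambda_{d+L+1}+O_\prec(N^{-1}).
\]
As $\Lambda_d$ is nondecreasing in $d$, induction on $d$ yields
$\Lambda_d\prec q^{-1}\Lambda_{d+L+1}+N^{-1}$ for every $d$. We iterate this
$\lceil1/\phi\rceil$ times and finish with the trivial bound
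$\Lambda_{d'}\prec1$, valid for every fixed $d'$.
\end{proof}

\begin{remark}
For $a\ne b$, carrying out the reduction explicitly gives
\[
\avg{\partial_{ab}^4}\approx
12\bigl(E^2N^{-2}\partial_E^2-(E^3-2E)N^{-1}\partial_E\bigr)\avg{1}.
\]
The coefficient $E^3-2E$ agrees with the shift of the eigenvalues by the
fourth moment that Tao and Vu predicted in \cite{TV2}. This formula is not
used below.
\end{remark}

\subsection{Removing the mean}

\begin{proposition}\label{prop:mean}
For any interval $J\subset[-2+\kappa,2-\kappa]$,
\[
\int_J\bigl(\E F_E(A)-\E F_E(H)\bigr)\,\dd E\prec\frac1N+\frac{|J|}{q}.
\]
\end{proposition}

\begin{proof}
Take $X=H$ and let $f$ vary in $[0,N^C]$. We apply \eqref{identity} with
\[
(\bu,\bv,P)=(\be,\be,1),\qquad(\be,\be_c,\partial_{\be c}),\qquad
(\be_c,\be,\partial_{\be c}).
\]
In each case the right side is $O_\prec(q^{-1})$. In the third case this is
immediate from \eqref{cum}. In the first two, either $\be_i$ or $\be_k$ occurs
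an odd number of times in $\partial_{ik}^\ell\partial_{k\bv}P$, according as
$\ell$ is odd or even. So \eqref{odd} bounds the sum by
$N^2\cdot N^{-1/2}\cdot(Nq)^{-1}\cdot N^{-1/2}=q^{-1}$, while
$\|\be\|_1/N=N^{-1/2}\le q^{-1}$.

The first identity, and the difference of the other two, now read
\begin{align*}
\frac1N\sum_c\avg{\partial_{\be c}^2}
&=(E-f)\avg{\partial_{\be\be}}+O_\prec(q^{-1}),\\
\avg{\partial_{cc}}-\avg{\partial_{\be\be}}+f\avg{\partial_{\be c}^2}
&=fN^{-1/2}\avg{\partial_{\be\be}\partial_{\be c}}+O_\prec(q^{-1})
=O_\prec\Bigl(\frac{1+f}q\Bigr).
\end{align*}
Average the second line over $c$, and insert the first line and
\eqref{transl}. Since $\avg{\partial_{\be\be}}=2\partial_f\avg{1}$, we obtain
\[
(1-Ef+f^2)\,\partial_f\avg{1}
=-\frac1N\partial_E\avg{1}+O_\prec\Bigl(\frac{1+f}q\Bigr).
\]
The coefficient on the left is monotone in $E$ and at least
$\kappa(1+f^2)/2$. Dividing by it and using \eqref{norm}, we get
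\[
\partial_f\int_J\avg{1}\,\dd E\prec\frac1{1+f}\Bigl(\frac1N+\frac{|J|}q\Bigr).
\]
Integration over $f$ costs only a factor $C\log N$.
\end{proof}

\section{Bulk universality: proof of Theorem \ref{thm:bulk}}

Let $\kappa:=(2-|E|)/2$ and $J:=[E-b_N,E+b_N]$, so that
$J\subset[-2+\kappa,2-\kappa]$. From now on $E$ denotes the variable of
integration. We apply \eqref{comp} to a local observable $F_E$ and integrate
over $J$. The measure $\nu$ does not depend on $E$, so
Proposition~\ref{prop:key} bounds the result by $O_\prec(q^{-2})$. Adding
Proposition~\ref{prop:mean}, we arrive at
\begin{equation}\label{bulk}
\frac1{|J|}\int_J\bigl(\E F_E(A)-\E F_E(V)\bigr)\,\dd E
\prec\frac1{q^2b_N}+\frac1q\le N^{-c}.
\end{equation}

It remains to pass from local observables to continuous test functions. For
this we need a bound for the GOE with no factor $N^\e$. We derive it from the
loop equation, in the spirit of \cite{BMP}.

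\begin{lemma}\label{lem:GOE}
For $M=V$, $|E|\le2$, $z=E+\ii/N$ and $k\ge2$, we have $\E|m|^{2k}\le C_k$.
\end{lemma}

\begin{proof}
From $1+zm=N^{-1}\sum_{i,j}v_{ij}G_{ij}$ and
$\E v_{ij}\Phi=N^{-1}\E\partial_{ij}\Phi$ we get
\[
\E\bigl(1+zm+m^2+N^{-2}\tr G^2\bigr)\Phi
=N^{-2}\sum_{i,j}\E G_{ij}\,\partial_{ij}\Phi.
\]
Take $\Phi=m^{k-2}\overline m^{\,k}$, and note that
$\partial_{ij}m=-2N^{-1}(G^2)_{ij}$. By the spectral theorem, $N^{-2}\tr G^2$,
$N^{-3}\tr G^3$ and $N^{-3}\tr G\overline G^2$ are all bounded in modulus by
$\im m$. Hence $\E|m|^{2k}\le C_k\,\E(|m|^{2k-1}+|m|^{2k-2})$, and H\"older's
inequality gives the claim.
\end{proof}

For a function $O$ on $\R^n$ and a random matrix $M$ with eigenvalues
$\lambda_\alpha$, define
\[
\mathcal S^M(O):=\frac1{|J|}\int_J\dd E\;\E
\sum_{\alpha_1,\dots,\alpha_n\text{ distinct}}
O\bigl(N(\lambda_{\alpha_1}-E),\dots,N(\lambda_{\alpha_n}-E)\bigr).
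\]
Let $\mathcal R$ be the span of the functions $(y\pm\ii)^{-r}$, $r\ge1$. By
partial fractions it is closed under multiplication. If
$O\in\mathcal R^{\otimes n}$, inclusion--exclusion therefore writes the inner
sum as a polynomial in the quantities \eqref{traces} and their conjugates. So
\eqref{bulk} gives
\begin{equation}\label{S}
\mathcal S^A(O)-\mathcal S^V(O)\to0
\end{equation}
for all $O\in\mathcal R^{\otimes n}$. One such function is
$w(y):=\prod_j(1+y_j^2)^{-1}$. Its inner sum is at most $(\im m)^n$, so
$\mathcal S^V(w)$ is bounded by Lemma~\ref{lem:GOE}. By \eqref{S},
$\mathcal S^A(w)$ is bounded as well.

Now let $O$ be continuous with compact support, and let $\theta>0$. By the
Stone--Weierstrass theorem on $(\R\cup\{\infty\})^n$, there is a polynomial
$\Pi$ in the functions $(y_j\pm\ii)^{-1}$ with $|O/w-\Pi|\le\theta$. Then
$\Pi w\in\mathcal R^{\otimes n}$ and $|O-\Pi w|\le\theta w$. Since $\theta$ is
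arbitrary, \eqref{S} holds for $O$.

The terms of $\mathcal S^A(O)$ that involve $\mu_N$ tend to zero. Indeed, for
any $D$, with probability at least $1-N^{-D}$ the matrix $H$ has an eigenvalue
above $2-\kappa/2$. Otherwise we would have
$\im m(2-\kappa/4+\ii N^{-1/2})=O(N^{-1/2})$, contrary to \eqref{law}. As
$f\ge0$, on this event $\mu_N\ge2-\kappa/2$ and those terms vanish. On its
complement they are bounded by $CN^n$.

Finally, replace $O(y)$ by $O(\varrho y)$, where $\varrho$ is the value of
$\varrho_{sc}$ at the centre of $J$. With the terms involving $\mu_N$ removed,
$\mathcal S^A$ and $\mathcal S^V$ are then the two integrals in
Theorem~\ref{thm:bulk}, multiplied by $N^{-n}(N-1)!/(N-1-n)!$ and
$N^{-n}N!/(N-n)!$ respectively. These factors tend to one, and $\mathcal S^A$
and $\mathcal S^V$ are bounded. The theorem follows from \eqref{S}. \qed

\section{Edge universality: proof of Theorem \ref{thm:edge}}

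The lower edge of $A$ is the upper edge of $-A=-H-f\be\be^T$, and $-H$ also
satisfies Definition~\ref{def:H}. To treat both edges together, we therefore
allow $f$ to be negative and study $\mu_{N-k}$, where
\[
k:=1\quad\text{if }f\ge1+\e_0,\qquad k:=0\quad\text{if }f\le0.
\]
Set $\e:=(\phi-1/3)/2$, which lies in $(0,1/12)$, and let
\[
|E-2|\le N^{-2/3+\e},\qquad\eta:=N^{-2/3-2\e},\qquad\eta':=N^{-2/3-\e}.
\]
Write $z:=E+\ii\eta$ and $z':=E+\ii\eta'$. Since
$|m_{sc}(z)+1|\le C|z-2|^{1/2}$, and likewise for $z'$, the local law
\eqref{law} gives, at $M=X$,
\begin{equation}\label{edgelaw}
G_{ij}(z)+\delta_{ij}\prec N^{-1/3+2\e},\qquad
G_{ij}(z')+\delta_{ij}\prec N^{-1/3+\e}.
\end{equation}

\subsection{The phase of the characteristic polynomial}

Let $\mathcal N_E(M)$ be the number of eigenvalues of $M$ in $(E,\infty)$. We
approximate it by
\[
\Theta_E(M):=\frac1\pi\sum_\alpha\arg(z-\lambda_\alpha)-\frac{N\eta}\pi,
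\qquad\text{which satisfies}\quad
\partial_{\bu\bv}\Theta_E=\frac2\pi\im G_{\bu\bv}(z).
\]
Here and below, $\arg$ takes values in $(-\pi,\pi)$.

\begin{lemma}\label{lem:count}
There is a $c>0$ such that
\[
\mathcal N_{E+\eta'}(A)-k-O_\prec(N^{-c})\le\Theta_E(H)
\le\mathcal N_{E-\eta'}(A)-k+O_\prec(N^{-c}).
\]
The same holds with $A$, $H$, $k$ replaced by $V$, $V$, $0$.
\end{lemma}

\begin{proof}
For every real $y$,
\[
\pi\mathbf 1(y<-\eta')-\frac{3\eta\eta'}{y^2+\eta'^2}
\le\arg(y+\ii\eta)-\frac{\eta y}{y^2+\eta'^2}
\le\pi\mathbf 1(y<\eta')+\frac{3\eta\eta'}{y^2+\eta'^2}.
\]
For $|y|<\eta'$ this follows from $0<\arg(y+\ii\eta)<\pi$. For $|y|\ge\eta'$
it follows from $\arg(y+\ii\eta)=\pi\mathbf 1(y<0)+\arctan(\eta/y)$ and
$|\arctan x-x|\le|x|^3$. Summed over $y=E-\lambda_\alpha$, the fractions
$\eta y/(y^2+\eta'^2)$ and $\eta\eta'/(y^2+\eta'^2)$ give $-N\eta\re m(z')$
and $N\eta\im m(z')$. Hence, for every $M$,
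\begin{equation}\label{sandwich}
\mathcal N_{E+\eta'}(M)-2N\eta\,|1+m(z')|\le\Theta_E(M)
\le\mathcal N_{E-\eta'}(M)+2N\eta\,|1+m(z')|.
\end{equation}
For $M=H$ and $M=V$ the error term is $O_\prec(N^{-\e})$, by \eqref{edgelaw}.
The same is true for $M=A$. Indeed, \eqref{rankone} and
$|(G^2)_{\be\be}|\le\im G_{\be\be}/\eta'$ show that adding $f\be\be^T$ changes
$m(z')$ by at most $1/(N\eta')$.

It remains to compare $\Theta_E(A)$ with $\Theta_E(H)$. Let $G=(H-z)^{-1}$.
The derivative of $\Theta_E(H+f\be\be^T)$ in $f$ is
$\pi^{-1}\im[G_{\be\be}/(1+fG_{\be\be})]$, so that
\[
\Theta_E(A)-\Theta_E(H)=\frac1\pi\arg(1+fG_{\be\be}).
\]
By Lemma~\ref{lem:iso}, $G_{\be\be}=-1+O_\prec(N^{-c})$. If $f\ge1+\e_0$, then
$f^{-1}+G_{\be\be}$ lies in the upper half-plane, within $O_\prec(N^{-c})$ of
the number $f^{-1}-1\le-\e_0/(1+\e_0)$. If $f\le0$, then
$(1+fG_{\be\be})/(1+|f|)=1+O_\prec(N^{-c})$. In both cases
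$\Theta_E(A)-\Theta_E(H)=k+O_\prec(N^{-c})$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:edge}}

Choose a smooth $K:\R\to[0,1]$ equal to $1$ on $(-\infty,1/3]$ and to $0$ on
$[2/3,\infty)$, and set $\Phi_E:=K(\Theta_E)$. Since $\mu_{N-k}\le x$ if and
only if $\mathcal N_x(A)\le k$, Lemma~\ref{lem:count} gives, for large $N$,
\begin{equation}\label{prob}
\P(\mu_{N-k}\le E-\eta')-N^{-1}\le\E\Phi_E(H)
\le\P(\mu_{N-k}\le E+\eta')+N^{-1}.
\end{equation}
The same bounds hold with $\lambda_N^V$ and $V$ in place of $\mu_{N-k}$ and
$H$.

Let $P$ be a monomial of positive degree. By \eqref{dG}, $P\Theta_E$ is the
imaginary part of a polynomial with real coefficients in the entries of
$G(z)$. In particular, $\Phi_E$ is tame. By \eqref{edgelaw}, each entry is
within $O_\prec(N^{-1/3+2\e})$ of the real number $-\delta_{ij}$. Hence
$P\Theta_E(X)\prec N^{-1/3+2\e}$, and the chain rule gives the same bound for
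$P\Phi_E(X)$. Proposition~\ref{prop:comp} now yields
\[
\E\Phi_E(H)-\E\Phi_E(V)\prec Nq^{-2}N^{-1/3+2\e}=N^{-2\e}.
\]
We combine this with \eqref{prob} at $E=x\pm\eta'$. For
$|x-2|\le\frac12N^{-2/3+\e}$ and large $N$, the result is
\begin{equation}\label{final}
\P(\lambda_N^V\le x-2\eta')-N^{-\e}\le\P(\mu_{N-k}\le x)
\le\P(\lambda_N^V\le x+2\eta')+N^{-\e}.
\end{equation}
At the two ends of this range of $x$, the GOE probabilities are within
$N^{-1}$ of $0$ and $1$ respectively, because $\lambda_N^V-2\prec N^{-2/3}$.
By monotonicity, \eqref{final} thus holds for all $x\in\R$ with $2N^{-\e}$ in
place of $N^{-\e}$.

The case $k=1$ is the claim for $\mu_{N-1}$, with $\delta=\e/2$. For $\mu_1$,
apply the case $k=0$ to $-A$, take left limits in $x$, pass to complements,
and use that $-V$ has the law of $V$. \qed

\end{document}
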